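# Online Speed Scaling with Many Processors

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online scheduling of jobs with deadlines on $m$ variable-speed processors, with preemption and migration. For one processor, Bansal, Kimbrel and Pruhs obtained the optimal competitive ratio $e$ for the maximum speed, and a ratio of $O(e^\alpha)$ for energy when speed $s$ costs power $s^\alpha$. Extending this to several processors has been open, and the known energy bounds grow faster than any exponential in $\alpha$.

We give an algorithm that meets all deadlines with speed $e\cdot\mathrm{OPT}$ for every $m$, which is optimal. Our argument starts from an infinite linear program whose multipliers certify the ratio $e$ together with an additive term. This term pays for the fact that a job cannot use two processors at once. The same construction is $O(\alpha^7e^\alpha)$-competitive for energy. Hence the optimal energy ratio is $e^{\alpha+O(\log\alpha)}$ for every $m$, with or without randomization.

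## 1 Introduction

### 1.1 Speed scaling

A processor that runs slowly saves power, but it may regret this when urgent work arrives. In the model of Yao, Demers and Shenker [16], job $j$ becomes known at its release time $r_j\ge0$ and needs $w_j>0$ units of work by its deadline $d_j$. We write $\ell_j=d_j-r_j$ for the length of its window and $\rho_j=w_j/\ell_j$ for its density. A processor at speed $s$ uses power $s^\alpha$. The objective is either the maximum speed (equivalently, the peak power of a processor) or the total energy. An online algorithm is *$c$-competitive* if it meets all deadlines and its cost is at most $c$ times the offline optimum OPT.

For one processor, the algorithm BKP of Bansal, Kimbrel and Pruhs [4] is $e$-competitive for maximum speed, and no deterministic algorithm does better. For energy it is $2(\frac{\alpha}{\alpha-1})^\alpha e^\alpha$-competitive. Bansal, Chan, Katz and Pruhs [3] proved a lower bound of $e^{\alpha-1}/\alpha$, so the base $e$ is best possible.

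### 1.2 Parallel processors and an additive term

With $m$ processors, jobs may be preempted and migrated, but no job may run on two processors at the same time. Albers, Antoniadis and Greiner [1] gave an $\alpha^\alpha$-competitive algorithm for energy and asked whether BKP can be extended to this setting.

The obstacle is that for $m\ge2$ an online algorithm needs extra speed even if it is told the optimal speed [14]. A factor $2-1/m$ suffices [14], and so does $e/(e-1)$ [2]. Combining the latter with the usual guessing of the optimum gives the ratio $e\cdot\frac e{e-1}\approx4.30$ for maximum speed. We know of no better earlier bound.

We show that the two losses need not multiply. The idea comes from the work of Demaine, Fekete and Gal [7] on searching with turn cost. They keep the optimal ratio of the simpler problem fixed, express the new difficulty as an additive term, and obtain that term from explicit multipliers for an infinite linear program. In our program the additive term is a credit, and it is large enough to cover the loss from parallelism.

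We describe a schedule by the rates $x_j(t)$ at which jobs are processed, allowing processors to be shared in time. Suppose $\sum_jx_j\le ms$. Each job with $x_j>s$ gets its own processor, and the others share the remaining processors at speed $s$ by McNaughton's wrap-around rule [13]. Thus

$$\text{speed}\le\max\{s,\max_jx_j\},\qquad \text{power}\le ms^\alpha+\sum_{j:\,x_j>s}x_j^\alpha. \tag{1}$$

If release times and deadlines are integers, time sharing can be avoided. The algorithm averages its rates over the next unit of time and applies the rule once. By convexity this costs nothing.

### 1.3 Other Related Work

Kling and Pietrzyk [11] obtain the ratio $\alpha^\alpha$ even when jobs may be rejected at a price. Greiner, Nonner and Souza [10] transfer single-processor algorithms to $m$ processors without migration. They lose a factor of the $\alpha$-th Bell number, which is also superexponential.

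Several of our tools are borrowed. Guessing an optimum at the price of a factor $e$ is familiar from load balancing [5, 8], and Chen and Xiao [6] average over guesses with the same weights as we do. Letting an idealized schedule guide a real one goes back to Lam and To [12]. The last step of our analysis is a busy-interval argument in the style of [14]. Maximal functions entered speed scaling in [4], and we combine them with the iteration of Rubio de Francia [15].

### 1.4 Our Results

- For every $m$, we give a deterministic $e$-competitive algorithm for maximum speed. This ratio is optimal.
- For every $m$ and $\alpha\ge2$, we give a deterministic $42(5\alpha)^7e^\alpha$-competitive algorithm for energy. This is optimal up to a factor polynomial in $\alpha$.
- Both optimality statements also hold for randomized algorithms.

The energy bound settles the growth rate in $\alpha$. Its constants are not optimized: it is below $\alpha^\alpha$ for $\alpha\ge19$, but gives no improvement for $\alpha=3$.

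Section 2 presents the linear program. Section 3 turns its multipliers into an algorithm and proves the bound for maximum speed. Section 4 treats energy, Section 5 treats lower bounds and randomization, and Section 6 lists open questions.

## 2 An Infinite Linear Program

We write $x^+=\max\{x,0\}$ and $|\cdot|$ for Lebesgue measure.

Consider one processor and work that is released in $[a,b)$ with deadline $b$. Suppose the work released up to time $t$ can be scheduled at speed $\sigma(t)>0$, where $\sigma$ is nondecreasing. An adversary who wants to release as much as possible chooses a measure $\mu$ that solves

$$\max\ \mu([a,b))\quad\text{subject to}\quad \mu([t',t])\le\sigma(t)\,(b-t')\quad(a\le t'\le t<b).$$

**Proposition 1.** *Every feasible $\mu$ satisfies*
$$\mu([a,b))\le e\int_a^b\sigma(t)\,dt-\sigma(a)(b-a).$$

**Proof.** For $y\ge\sigma(a)$, the constraints for the interval $T_y=\{t: y/e<\sigma(t)\le y\}$ give
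$$\mu(T_y)\le y\,|\{t\in[a,b):\sigma(t)>y/e\}|.$$
Combine these inequalities with multipliers $dy/y$. A time $t$ lies in $T_y$ for $\sigma(t)\le y<e\sigma(t)$, so its coefficient on the left is 1. The right side becomes $\int_a^b(e\sigma(t)-\sigma(a))\,dt$. ∎

Complementary slackness explains this choice. The lower-bound input of [4] has density $1/(b-t)$ and is feasible for $\sigma(t)=1/(e(b-t))$. Its tight constraints are those with $b-t'=e(b-t)$, over which $\sigma$ grows by the factor $e$.

Speed $e\sigma$ therefore leaves room for a backlog of $\sigma(a)(b-a)$ per processor. Suppose that $a$ is the last time at which some processor had no work due by $b$. Then fewer than $m$ jobs have such work left. If none has more than $\sigma(a)(b-a)$, the additive term covers them all.

This last condition is the difficulty. The multipliers treat a job at speeds between $\sigma$ and $e\sigma$, with mean $(e-1)\sigma$, so they only guarantee $(e-1)\sigma(a)(b-a)$ per job. The next section closes this gap.

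## 3 Minimizing the Maximum Speed

### 3.1 Profiles

For energy, the estimate of the optimal speed will have to vary along the time axis. We allow this from the start, so that one proof serves both objectives. For $y>0$ put

$$W_y(a,t,b)=\sum_{j:\ a\le r_j\le t}\bigl(w_j-y(d_j-b)^+\bigr)^+ .$$

This is the work of these jobs that processors of speed $y$ cannot postpone beyond $b$.

**Definition 2.** Let $q\ge1$. A *$q$-profile* assigns to each time $t$ a bounded measurable function $\sigma_t:\mathbb R\to[0,\infty)$, depending only on the set of jobs released by $t$, with the following properties.

- **(P1)** $\sigma_t(\tau)$ is nondecreasing in $t$, and nonincreasing in $\tau$ on $[t,\infty)$.
- **(P2)** If $a,t\le b$ and $y\ge\sigma_t(b)$, then $W_y(a,t,b)\le my(b-a)$.
- **(P3)** If $a,t\le b$ and $y\ge\sigma_t(b)$, then $|\{\tau\in[a,b]:\sigma_t(\tau)\le qy\}|\ge(b-a)/q$.
- **(P4)** If $K$ is a set of at most $m$ jobs with $r_j\le t\le\tau\le d_j$, then $\sum_{j\in K}\max\{\rho_j,\sigma_t(\tau)\}\le qm\,\sigma_t(\tau)$.

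We write $\bar\sigma(t)=\sigma_t(t)$, and $\sigma_{t-}$ for the function belonging to the jobs released strictly before $t$.

The basic example is the constant function $\sigma_t\equiv\mathrm{OPT}_t$, the optimal maximum speed for the jobs released by $t$. It is a 1-profile. The reader may keep this case in mind throughout the section.

### 3.2 One Queue for Each Multiplier

Fix a $q$-profile. For every $y>0$ we simulate a queue that receives all jobs. At its release, job $j$ is cut into *pieces* $z\in(0,w_j/y)$. Piece $z$ has size $y\,dz$ and *due date* $d_j-z$. Thus $W_y(a,t,b)$ is the work released in $[a,t]$ that is due by $b$.

Queue $y$ is *on* at time $t$ if $\bar\sigma(t)\le qy$. While on, it processes pending pieces at total rate $qmy$, earliest due date first. It may devote this whole rate to one job. Let $F_y(a,t)$ be the time it is on during $[a,t]$.

Suppose work due by $b$ is pending at time $t$, and let $a$ be the earliest time since which such work has been pending without interruption. Then the pending amount is

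$$W_y(a,t,b)-qmy\,F_y(a,t). \tag{2}$$

**Lemma 3.** *If $t\le b$ and $\sigma_t(b)\le y$, then the work due by $b$ that is pending in queue $y$ at time $t$ is at most*
$$qmy\,|\{\tau\in[t,b]:\sigma_t(\tau)\le qy\}|.$$

**Proof.** By (P2) and (P3), the first term of (2) is at most $qmy\,|\{\tau\in[a,b]:\sigma_t(\tau)\le qy\}|$. At every $\tau\le t$ in this set the queue was on, because $\bar\sigma(\tau)\le\sigma_t(\tau)$. ∎

We now distribute each job over the queues according to the multipliers. Put

$$u_j=q\max\{\rho_j,\sigma_{r_j}(d_j)\},\qquad \Omega_j=\{(y,z): u_j\le y\le eu_j,\ 0<z<w_j/y\}.$$

The area of $\Omega_j$ is $w_j$. A point $(y,z)\in\Omega_j$ is *frozen* at the first time $t$ with $\sigma_t(d_j-z)>y$, unless queue $y$ has finished piece $z$ of job $j$ by then. A point that is not frozen is *served* when its piece is finished. Freezing does not affect the queues: the piece stays in its queue.

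Let $r_j^+=d_j-\ell_j/q$. Note that $w_j\le u_j(d_j-r_j^+)$.

**Lemma 4.** *Every point of $\Omega_j$ is served or frozen strictly after $r_j$ and no later than its due date.*

**Proof.** The due date $\tau=d_j-z$ exceeds $d_j-w_j/u_j\ge r_j^+$. Since $y/q\ge\sigma_{r_j}(d_j)$, property (P3) shows that $\sigma_{r_j}\le y$ on a subset of $[r_j,d_j]$ of measure at least $\ell_j/q$. By (P1) this subset contains $(r_j^+,d_j]$, so the point is not frozen by time $r_j$. It is not served at $r_j$ either, since other pieces of the job precede it.

If the point is not frozen by time $\tau$, then either it has already been served or $\sigma_\tau(\tau)\le y$. In the latter case Lemma 3 with $t=b=\tau$ shows that it has been served. ∎

Let $X_j(t)$ be the area of the points of $\Omega_j$ served by time $t$. Let $\beta(t,y)\in[0,1]$ be the fraction of the rate $qmy$ that queue $y$ spends on serving points at time $t$. Then every $X_j$ is Lipschitz, and

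$$\sum_jX_j'(t)=qm\int_0^\infty\beta(t,y)\,dy,\qquad \beta(t,y)=0\ \text{ for } y<\bar\sigma(t)/q. \tag{3}$$

### 3.3 The Additive Term

The negative term of Proposition 1 reappears in the following bound.

**Lemma 5.** *For $t_0\le b$, the points that are frozen during $(t_0,b]$ and are due by $b$ have total area, over all jobs, at most*
$$m\int_{t_0}^b\bigl(q\bar\sigma(\tau)-\sigma_{t_0}(\tau)\bigr)\,d\tau .$$

**Proof.** Fix $y$ and let $G=\{\tau\in(t_0,b]:\bar\sigma(\tau)>y\}$. If one of the points in question, with first coordinate $y$, is frozen at $t$ and due at $\tau$, then $[t,\tau]\subseteq G$ by (P1). Points freeze only at release times. So they fall into finitely many groups, one for each component of $G$ in which freezing occurs.

Consider one group. Let $a'\le b'$ be the endpoints of its component, and let $t$ be its last freezing time. A point of the group frozen at $t$ has a due date $\tau\le b'$ with $\sigma_{t-}(\tau)\le y$. Hence $\sigma_{t-}(b')\le y$.

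All pieces of the group were released before $t$, by Lemma 4, and are due by $b'$. Each is either processed by the queue during $[a',t]$ or still pending at $t$. We bound the pending ones by Lemma 3, applied at times increasing to $t$. The total size of the group is then at most

$$qmy\,|\{\tau\in[a',t]:\bar\sigma(\tau)\le qy\}|+qmy\,|\{\tau\in[t,b']:\sigma_{t-}(\tau)\le qy\}|.$$

On both sets, $\sigma_{t_0}(\tau)\le qy$. Sum over the groups and divide by $y$ to convert size into $z$-measure. The result is at most
$$qm\,|\{\tau\in(t_0,b]:\sigma_{t_0}(\tau)/q\le y<\bar\sigma(\tau)\}|.$$
Integration over $y$ proves the claim. ∎

### 3.4 The Service of a Single Job

One queue may serve a job $m$ times faster than a real processor could. However, different queues reach a given piece at different times, so the average over the queues is much smoother.

**Lemma 6.** *For almost all $t>r_j^+$ we have $X_j'(t)\le 2w_j/(t-r_j^+)$.*

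**Proof.** Fix $z$ and put $b=d_j-z$. Let $(y,z)$ and $(y',z)$ be points of $\Omega_j$ with $y<y'$, served at times $f$ and $f'$. Apply (2) to queue $y'$, and let $a\le r_j$ be the start of the period that ends at $f'$. Writing $t-$ to exclude releases at $t$, we have
$$W_{y'}(a,t-,b)>qmy'F_{y'}(a,t)\quad\text{for } r_j<t<f',$$
with equality at $t=f'$.

By time $f$, queue $y$ has finished all work due by $b$ that was released before $f$. Since $W_y\ge W_{y'}$ and $F_y\le F_{y'}$, this gives
$$W_{y'}(a,f-,b)\le qmy\,F_{y'}(a,f).$$
It follows that $f\ge f'$ and $yF_{y'}(a,f)\ge y'F_{y'}(a,f')$. Therefore
$$y(f-f')\ge(y'-y)F_{y'}(a,f').$$

The point $(y',z)$ was not frozen, so $\sigma_{f'-}(d_j)\le\sigma_{f'-}(b)\le y'$. By (P3) for $[r_j,d_j]$, queue $y'$ was off for at most $\ell_j-\ell_j/q$ time units during $[r_j,f']$. Thus $F_{y'}(a,f')\ge f'-r_j^+$.

Now let $r_j^+<t_1<t_2$. By the above, the values $y$ for which $(y,z)$ is served during $[t_1,t_2]$ form a set of diameter at most
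$$\min\{eu_j,\ w_j/z\}\cdot\frac{t_2-t_1}{t_1-r_j^+}.$$
The integral of the first factor over $0<z<w_j/u_j$ is $2w_j$. ∎

The real schedule will follow the service of job $j$ up to rate $(e-1)u_j$. We call the rest,
$$Z_j(t)=\int_{-\infty}^t\bigl(X_j'(\tau)-(e-1)u_j\bigr)^+d\tau,$$
the *surplus*. It can be worked off at rate $u_j$ in time for the deadline.

**Lemma 7.** *For every $t\le d_j$ we have $Z_j(d_j)-Z_j(t)\le u_j(d_j-t)$.*

**Proof.** For $t\le r_j^+$ this follows from $w_j\le u_j(d_j-r_j^+)$. Otherwise choose the origin and the units so that $r_j^+=0$, $d_j=1$ and $u_j=1$, and put $c=e-1$. Then $\int X_j'\le1$, and $X_j'(\tau)\le2/\tau$ by Lemma 6.

If $t\ge3/4$, then $Z_j'\le 8/3-c<1$ on $[t,1]$, and we are done.

If $0<t<3/4$, put $\theta=3t/2$, so that $c\theta/2<1$. For $\tau\in[t,1]$,
$$Z_j'(\tau)\le X_j'(\tau)\Bigl(1-\frac{c\tau}2\Bigr)\le X_j'(\tau)\Bigl(1-\frac{c\theta}2\Bigr)+\frac{c\,(\theta-\tau)^+}{\tau}.$$
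Integrating gives
$$Z_j(1)-Z_j(t)\le1-ct\Bigl(\frac54-\frac32\ln\frac32\Bigr)\le 1-1.1\,t .\qquad∎$$

### 3.5 An Optimal Algorithm

For $t\le b$ we define the *obligation* $D_j(t,b)$. It is the work that, as decided at time $t$, job $j$ must have received by time $b$:

$$D_j(t,b)=\bigl(X_j(t)-Z_j(t)\bigr)+L_j(t,b)+C_j(t,b).$$

Here $C_j(t,b)$ is the area of the points of $\Omega_j$ that are frozen by $t$ and due by $b$, and
$$L_j(t,b)=\min_{t'\le b}\ \bigl[Z_j(\min\{t',t\})+u_j(b-t')\bigr].$$
In words, $L_j(t,b)$ is what a server of rate $u_j$ completes by time $b$ if it is fed the surplus arising up to time $t$. The speeds we allow are

$$s(t)=\max\Bigl\{e\bar\sigma(t),\ q\int_0^\infty\beta(t,y)\,dy+(q^2+q-1)\bar\sigma(t)\Bigr\},\qquad \kappa_j(t)=\max\{s(t),eu_j\}. \tag{4}$$

**Lemma 8.**

(a) *$D_j(t,b)$ is known at time $t$ and is nondecreasing in both arguments. It vanishes for $t\le r_j$, never exceeds $w_j$, and satisfies $D_j(d_j,d_j)=w_j$.*

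(b) *For $t\le t'$ we have $D_j(t',t')-D_j(t,t)\le\int_t^{t'}\kappa_j$.*

(c) *For $t\le b$ and every set $K$ of at most $m$ jobs,*
$$\sum_{j\in K}\bigl(D_j(t,b)-D_j(t,t)\bigr)+\sum_j\bigl(D_j(b,b)-D_j(t,b)\bigr)\le m\int_t^bs .$$

**Proof.** The function $L_j$ is nondecreasing in both arguments. As $t$ grows, it increases by no more than $Z_j$ does. It grows at rate at most $u_j$ in $b$, and also along the diagonal. By Lemma 7, $L_j(t,b)=Z_j(t)$ for $b\ge d_j$. Together with Lemma 4, this gives (a).

A frozen point with due date $\tau$ was frozen by time $\tau$, so it has $u_j\le y<\bar\sigma(\tau)$. Hence $D_j(\tau,\tau)$ grows at rate at most
$$(e-1)u_j+u_j+(\bar\sigma(\tau)-u_j)^+\le e\max\{u_j,\bar\sigma(\tau)\}\le\kappa_j(\tau),$$
which is (b).

For (c), only jobs released by $t$ contribute to the first sum. The function $\tau\mapsto D_j(t,\tau)$ is constant for $\tau\ge d_j$. For $t\le\tau\le d_j$ it grows at rate at most
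$$u_j+(\sigma_t(\tau)-u_j)^+\le q\max\{\rho_j,\sigma_t(\tau)\},$$
because $\sigma_{r_j}(d_j)\le\sigma_t(\tau)$. By (P4), the first sum is at most $q^2m\int_t^b\sigma_t$.

The second sum is at most the area served during $(t,b]$ plus the area bounded in Lemma 5. By (3), the two sums together are at most
$$m\int_t^b\Bigl(q\int_0^\infty\beta(\tau,y)\,dy+q\bar\sigma(\tau)+(q^2-1)\sigma_t(\tau)\Bigr)d\tau .$$
Finally, $\sigma_t(\tau)\le\bar\sigma(\tau)$ for $\tau\ge t$. ∎

For $q=1$, the bound on the first sum in (c) is cancelled exactly by the additive term of Lemma 5. It remains to meet the obligations, which we do by working on the most urgent ones first.

**Lemma 9.** *For every $q$-profile there is a deterministic online algorithm that meets all deadlines with rates satisfying $x_j(t)\le\kappa_j(t)$ and $\sum_jx_j(t)\le ms(t)$.*

**Proof.** We first allow a lookahead of $\Delta>0$ and work on the grid $0,\Delta,2\Delta,\dots$. Let $P_j$ denote the work done on job $j$. In the step from $t-\Delta$ to $t$, job $j$ has the budget $\int\kappa_j$, and all jobs together have the budget $m\int s$, with both integrals taken over the step.

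The step consists of one pass for each $b=t,t+\Delta,t+2\Delta,\dots$, in this order. Pass $b$ goes through the jobs in order of release and raises each $P_j$ toward $D_j(t,b)$ as far as the budgets permit. Call the step *$b$-full* if the common budget is used up by the end of pass $b$.

We claim that $P_j(b)\ge D_j(b,b)$ for every job and every grid point $b$. Suppose this fails for the first time at $b$. By Lemma 8(b), the failing job was not stopped by its own budget. So the step ending at $b$ is $b$-full.

Let $t$ be the end of the last earlier step that is not $b$-full, and let $K$ be the set of jobs with $P_j(t)<D_j(t,b)$. If there is no such step, take $t=0$ and $K=\emptyset$. By the end of pass $b$ of that step, each job of $K$ had used up its own budget, which is at least a $1/m$ fraction of the common one. Hence $|K|<m$. By the choice of $b$, these jobs satisfy $P_j(t)\ge D_j(t,t)$.

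All steps in $[t,b]$ are $b$-full. So they perform $m\int_t^bs$ units of work, and never raise any $P_j$ above $D_j(b,b)$. Since one job falls short,
$$m\int_t^bs<\sum_j\bigl(D_j(b,b)-P_j(t)\bigr)^+ .$$
The right side is at most the left side of Lemma 8(c), a contradiction. This proves the claim.

Now let $\Delta$ tend to zero. The linearly interpolated functions $P_j$ are uniformly Lipschitz, so every sequence of step lengths has a subsequence along which they converge. Any limit obeys the rate bounds, vanishes up to $r_j$, and satisfies $D_j(t,t)\le P_j(t)\le w_j$. In particular, it meets all deadlines.

The limits can be chosen online. At each release time, pass to a subsequence of the current sequence of step lengths along which the schedules for the known jobs converge. Follow the limit until the next release. A job released at time $r$ changes the schedule with step length $\Delta$ only after $r-\Delta$, so the new limit agrees with the old one up to $r$. ∎

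Apply Lemma 9 to the 1-profile $\sigma_t\equiv\mathrm{OPT}_t$. Here $u_j=\mathrm{OPT}_{r_j}$, so $\beta(t,y)$ vanishes unless $\mathrm{OPT}_t\le y\le e\,\mathrm{OPT}_t$. Then (4) gives $s(t)=\kappa_j(t)=e\,\mathrm{OPT}_t$ for all released jobs. With (1) we obtain our first main result.

**Theorem 10.** *On any number of processors, a deterministic online algorithm meets all deadlines while no processor exceeds speed $e\cdot\mathrm{OPT}_t$ at any time $t$. In particular, it is $e$-competitive for maximum speed.*

## 4 Minimizing Energy

The constant profile wastes energy, because it never decreases after a short burst of work. We now construct a profile that follows the local load. In this section OPT denotes the optimal energy.

We use the uncentered maximal operator $M$, where $M\varphi(\tau)$ is the supremum of the averages of $|\varphi|$ over all closed intervals of positive length containing $\tau$. Its norm on $L^2(\mathbb R)$ is $1+\sqrt2$ [9].

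**Theorem 11.** *For every $m$ and every $\alpha\ge2$, there is a deterministic online algorithm that meets all deadlines with energy at most $42(5\alpha)^7e^\alpha\cdot\mathrm{OPT}$.*

**Proof.** *The local load.* Call $[a,b]$ *$y$-overloaded* at time $t$ if $W_y(a,\min\{t,b\},b)>my(b-a)$. Let $g_t(\tau)$ be the supremum of the $y$ for which $\tau$ lies in a $y$-overloaded interval, or 0 if there is no such $y$. Also put
$$h_t(\tau)=\Bigl(\frac1m\sum_{j:\ r_j\le t,\ \tau\in[r_j,d_j]}\rho_j^\alpha\Bigr)^{1/\alpha}.$$
Both functions are bounded. Both satisfy (P1); for $g_t$, note that every overloaded interval starts by time $t$. We omit the index $t$ when all jobs have been released.

By convexity, job $j$ costs at least $\rho_j^\alpha\ell_j$ in any schedule. Therefore
$$m\int h^\alpha=\sum_jw_j\rho_j^{\alpha-1}\le\mathrm{OPT}. \tag{5}$$

To bound $g$, let $s_1^*,\dots,s_m^*$ be the processor speeds of an optimal schedule, and put $E(y)=\sum_i\int(s_i^*-y)^+$. Then
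$$\mathrm{OPT}=\int_0^\infty\alpha(\alpha-1)y^{\alpha-2}E(y)\,dy.$$

Let $\lambda=1-1/\alpha$, and consider disjoint $y$-overloaded intervals of total length $T$. Each job is released in at most one of them. Truncate all speeds at $\lambda y$, which removes $E(\lambda y)$ units of work. A job released in $[a,b]$ then receives at most $y(d_j-b)^+$ units after $b$. Hence $myT\le m\lambda yT+E(\lambda y)$, that is, $T\le\alpha E(\lambda y)/(my)$.

An overloaded interval stays overloaded when it is slightly enlarged. So every compact subset of $\{g>y\}$ is covered by finitely many $y$-overloaded intervals, and a minimal such cover splits into two families of disjoint intervals. Thus $|\{g>y\}|\le2\alpha E(\lambda y)/(my)$, and
$$m\int g^\alpha\le2\alpha^2\int_0^\infty y^{\alpha-2}E(\lambda y)\,dy=2\lambda^{-\alpha}\,\mathrm{OPT}\le8\,\mathrm{OPT}. \tag{6}$$

*The profile.* Put $\varphi_t=\max\{g_t,h_t\}^{\alpha/2}$, and define
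$$\sigma_t^{\alpha/2}=\sum_{k\ge0}5^{-k}M^k\varphi_t,\qquad q=(5\alpha)^{2/\alpha}.$$
Since $1+\sqrt2<5/2$, the series has $L^2$ norm at most $2\|\varphi_t\|_2$. By (5) and (6),
$$m\int\sigma^\alpha\le36\,\mathrm{OPT}. \tag{7}$$

We check that $\sigma_t$ is a $q$-profile.

- (P1): The operator $M$ preserves order. It also preserves the property of being nonincreasing on $[t,\infty)$, because moving an interval to the left within $[t,\infty)$ does not lower its average.
- (P2): We have $\sigma_t\ge g_t$, and a $y$-overloaded interval is still overloaded for slightly larger $y$.
- (P3): By construction, $M(\sigma_t^{\alpha/2})\le5\sigma_t^{\alpha/2}$ everywhere. If $y\ge\sigma_t(b)$, Markov's inequality shows that $\sigma_t>qy$ on at most a fraction $5q^{-\alpha/2}=1/\alpha$ of $[a,b]$. This is at most $1-1/q$, since $q^\alpha\ge100\ge\lambda^{-\alpha}$.
- (P4): From $\sigma_t\ge h_t$ we get $\sum_{j\in K}\max\{\rho_j,\sigma_t(\tau)\}^\alpha\le2m\,\sigma_t(\tau)^\alpha$. Hölder's inequality gives (P4) with the factor $2^{1/\alpha}\le q$.

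*The energy.* Run the algorithm of Lemma 9. By (1), its energy is at most
$$m\int s^\alpha+\Psi,\qquad\text{where }\Psi=\sum_jw_j(eu_j)^{\alpha-1}.$$

Throughout the window of job $j$ we have $\sigma\ge\sigma_{r_j}(d_j)$. So Hölder's inequality and (7) give
$$\sum_jw_j\,\sigma_{r_j}(d_j)^{\alpha-1}\le\sum_i\int s_i^*\,\sigma^{\alpha-1}\le36\,\mathrm{OPT}.$$
With (5), this yields $\Psi\le37(eq)^{\alpha-1}\mathrm{OPT}$.

Let $v(t)=\bar\sigma(t)/q+\int\beta(t,y)\,dy$. The second term in the definition of $s$ equals $qv+(q-1)(q+2)\bar\sigma$. Since
$$q+\frac{(q-1)(q+2)}e\le q\Bigl(1+\frac32(q-1)\Bigr)\le q^{5/2},$$
we have $s\le q^{5/2}\max\{v,e\bar\sigma\}$.

By (3), $v(t)$ is the integral of the function $\mathbf 1_{[0,\bar\sigma(t)/q)}+\beta(t,\cdot)$, which takes values in $[0,1]$. Among such functions with a given integral, the indicator of an initial interval has the smallest integral against $\alpha y^{\alpha-1}$. Hence
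$$v(t)^\alpha\le\bar\sigma(t)^\alpha+\int_0^\infty\alpha y^{\alpha-1}\beta(t,y)\,dy .$$
Queue $y$ serves points only of jobs with $y\le eu_j$, so $qmy\int\beta(t,y)\,dt\le\sum_{j:\,y\le eu_j}w_j$. Using $\bar\sigma\le\sigma$ and (7), we get
$$m\int v^\alpha\le36\,\mathrm{OPT}+\frac{\alpha}{\alpha-1}\Psi\le 36\,\mathrm{OPT}+2\Psi .$$

Altogether the energy is at most
$$q^{5\alpha/2}\Bigl(36(1+e^\alpha)+111(eq)^{\alpha-1}\Bigr)\mathrm{OPT}\le q^{7\alpha/2}e^\alpha\Bigl(\frac{72}{100}+\frac{111}e\Bigr)\mathrm{OPT}.$$
The last bracket is less than 42, and $q^{7\alpha/2}=(5\alpha)^7$. ∎

## 5 Lower Bounds and Randomized Algorithms

On one processor, no deterministic algorithm has a ratio below $e$ for maximum speed [4], or below $e^{\alpha-1}/\alpha$ for energy [3]. Both bounds carry over to our setting.

Take any algorithm for $m$ processors, possibly randomized. Given an input for one processor, present $m$ copies of every job to this algorithm. Run each original job at the expected average rate of its copies. This defines a deterministic online algorithm for one processor that meets all deadlines.

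Its maximum speed is at most the expected maximum speed of the simulated algorithm. By convexity, its energy is at most $1/m$ times the expected energy. The copied input can be scheduled offline with the same maximum speed as the original input, and with $m$ times its energy. So the competitive ratio does not increase for either objective. Combined with Theorems 10 and 11, this gives the following.

**Theorem 12.** *For every $m$, and for deterministic as well as randomized algorithms, the optimal competitive ratio for maximum speed is exactly $e$. For energy and $\alpha\ge2$, it lies between $e^{\alpha-1}/\alpha$ and $42(5\alpha)^7e^\alpha$.*

## 6 Conclusions

Meeting deadlines online on parallel processors requires extra speed, and so does not knowing the optimal speed. We have shown that the factor $e$ needed for the second reason already covers the first, through the additive term of an infinite linear program. The same argument determines the exponential growth rate of the energy ratio.

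Three questions remain. The polynomial gap in Theorem 12 is still to be closed; most of it comes from smoothing the profile. For small exponents such as $\alpha=3$, a profile with much smaller constants is needed. Finally, our algorithm is defined through a continuum of queues and a limit, and we have not addressed its running time. It would be interesting to know whether a simple priority rule achieves the ratio $e$.
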